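\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\def\fa{{\mathfrak a}}
\def\BZ{{\mathbb Z}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\opp{\operatorname{op}}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[The $\chi$ conditions]
{Separation theorems for the $\chi$ conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Artin and Zhang introduced two finiteness conditions, $\chi^{\circ}$
and $\chi$, for right-noetherian graded algebras.  They proved that
the two agree for locally finite algebras, and left open whether they
agree in general.

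The answer is no.  Over every field there is a right-noetherian graded
algebra which satisfies $\chi_i^{\circ}$ for all $i$ but does not
satisfy $\chi_1$.

The construction also gives a two-sided noetherian graded domain which
satisfies the full condition $\chi$ on the right, while even
$\chi_1^{\circ}$ fails on the left.

\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

Let $A = A_0 \oplus A_1 \oplus \cdots$ be a right-noetherian graded
algebra over a field $k$.  Artin and Zhang \cite[sec.\ 3]{AZ}
considered two conditions on $A$.  The condition $\chi_i^{\circ}$ asks
that certain $\Ext$ modules be bounded, and the stronger condition
$\chi_i$, which underlies their version of Serre's finiteness theorem,
asks for finite generation over $A$.  They showed that
\begin{equation}
\label{equ:question}
  \chi_i^{\circ} \; \Leftrightarrow \; \chi_i
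\end{equation}
when $A$ is locally finite, and that both conditions hold when $A$ is
commutative.  They knew of no right-noetherian algebra for which
\eqref{equ:question} fails, and the recent paper
\cite[sec.\ 3.1]{GlobalExt} reports that such an example is still
missing.

Theorem \ref{thm:separation} below supplies one.  It is a single
algebra which satisfies $\chi_i^{\circ}$ for every $i$ and violates
$\chi_i$ for every $i \geqslant 1$.

The same construction separates the left and right versions of $\chi$.
The first noetherian algebras violating $\chi_1$ were the idealizers
of Stafford and Zhang \cite{SZ}.  Rogalski \cite{Rogalski} then found
connected graded noetherian algebras with $\chi_d$ on one side and
without $\chi_1$ on the other, but these do not satisfy the full
condition $\chi$ on either side.  Theorem \ref{thm:asymmetry} gives a
noetherian graded domain which satisfies all the $\chi_i$ on the right
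and violates $\chi_1^{\circ}$ on the left.

Both algebras come from a skew polynomial ring $A = B[x;\sigma]$ in
which $\sigma$ is not surjective.  A condition on $\sigma$, called
property (E) (``Endomorphisms''), forces $\chi$ on the right as soon as
$A$ is right-noetherian.  The module $A/xA$ then obstructs
$\chi_1^{\circ}$ on the left, although its $\Ext$ modules into all
finitely generated right-modules are bounded.  Adjoining it to $A$ as
the corner of a triangular matrix ring separates $\chi^{\circ}$ from
$\chi$.  What remains is to make $A$ noetherian, and this is the
purpose of property (W) (``Wandering''): the locus where $B$ and
$\sigma(B)$ differ must move off any given divisor under iteration of
$\sigma$.

Two ingredients are borrowed.  Proposition \ref{pro:E} is a standard
argument from Robson's theory of idealizers \cite{Robson}.  The ring
$B$ is a localized infinite tensor product, a device taken from
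Hochster \cite{Hochster}; it is an order which is non-maximal at
infinitely many primes, a phenomenon first exhibited for hereditary
noetherian prime rings by Stafford and Warfield \cite{SW}.  All
proofs are included.

The algebra of theorem \ref{thm:separation} is not left-noetherian,
and the algebra of theorem \ref{thm:asymmetry} is not locally finite.
So the paper does not decide whether \eqref{equ:question} holds for
two-sided noetherian algebras, nor whether $\chi$ is left-right
symmetric for connected graded ones.

Throughout, $k$ is an arbitrary field.  Modules are right-modules
unless the contrary is stated, and modules over a graded algebra are
graded.  Over a graded algebra, $\Hom$ and $\Ext$ denote the direct
sums of their homogeneous components.  A graded vector space is bounded
if only finitely many of its components are non-zero.

Section \ref{sec:main} defines property (E) and proves the abstract
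results, theorems \ref{thm:main} and \ref{thm:triangular}.  Sections
\ref{sec:E} and \ref{sec:W} give criteria for their hypotheses, and
section \ref{sec:examples} constructs a ring which meets the criteria
and deduces theorems \ref{thm:asymmetry} and \ref{thm:separation}.

\section{Two abstract results on the $\chi$ conditions}
\label{sec:main}

The following definition is \cite[dfns.\ 3.2 and 3.7]{AZ}.  Note that
$\Ext_A^j(A/A_{\geqslant n},M)$ is an $A$-right-module through the
left action of $A$ on $A/A_{\geqslant n}$.

\begin{Definition}
\label{dfn:chi}
Let $A$ be a right-noetherian graded $k$-algebra and $M$ a finitely
generated $A$-module.

The condition $\chi_i^{\circ}(M)$ says that $\Ext_A^j(A_0,M)$ is
bounded for each $j \leqslant i$.

The condition $\chi_i(M)$ says that, for each $j \leqslant i$ and each
$d$, the $A$-module $\Ext_A^j(A/A_{\geqslant n},M)_{\geqslant d}$ is
finitely generated when $n \gg 0$.

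The algebra $A$ satisfies $\chi_i^{\circ}$ or $\chi_i$ if the
condition in question holds for every finitely generated $M$.  It
satisfies $\chi^{\circ}$ or $\chi$ if this is so for every $i$.  The
conditions on the left are the conditions for $A^{\opp}$.
\end{Definition}

\begin{Setup}
\label{set:skew}
Let $B$ be a $k$-algebra with an injective $k$-algebra endomorphism
$\sigma$, and let
\[
  A = B[x;\sigma] = \bigoplus_{n \geqslant 0} Bx^n,
  \;\;\;\; xb = \sigma(b)x,
\]
be graded by $A_n = Bx^n$.
\end{Setup}

\begin{Remark}
\label{rmk:tensor}
As a $B$-left-module, $A_n$ is free on $x^n$.  Hence multiplication
gives isomorphisms
\[
  A_m \otimes_B A_n \cong A_{m+n}
  \;\; \mbox{and} \;\;
  A_n \otimes_B A \cong A_{\geqslant n}.
\]
As a $B$-bimodule, $A_1$ is $B$ with the right action twisted by
$\sigma$.
\end{Remark}

\begin{Definition}[Property (E)]
\label{dfn:E}
In setup \ref{set:skew}, suppose that $B$ is finitely generated and
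projective as a $\sigma(B)$-right-module, and that each endomorphism of
this module is left multiplication by an element of $B$.

Then $\sigma$ is said to have property (E).
\end{Definition}

\begin{Lemma}
\label{lem:unit}
Suppose that $\sigma$ has property {\rm (E)}, and let
$n \geqslant 1$.  Then $A_n$ is a finitely generated projective
$B$-module, and the map
\[
  Y \longrightarrow \Hom_B(A_n,Y \otimes_B A_n),
  \;\;\;\; y \longmapsto (a \mapsto y \otimes a),
\]
is bijective for each $B$-module $Y$.  In particular,
$\End_B(A_n) \cong B$.
\end{Lemma}

\begin{proof}
Property (E) says that $A_1$ is finitely generated projective with
$\End_B(A_1) \cong B$.  So for $n = 1$ the map is the composition of
isomorphisms
\[
  Y \cong Y \otimes_B \Hom_B(A_1,A_1)
    \cong \Hom_B(A_1,Y \otimes_B A_1).
\]

For $n \geqslant 2$, use induction.  The module
$A_n \cong A_{n-1} \otimes_B A_1$ is a direct summand of a finite sum
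of copies of $A_1$, so it is finitely generated projective.  Moreover,
\begin{align*}
  \Hom_B(A_n,Y \otimes_B A_n)
  & \stackrel{\rm (a)}{\cong}
    \Hom_B(A_{n-1},\Hom_B(A_1,Y \otimes_B A_{n-1} \otimes_B A_1)) \\
  & \stackrel{\rm (b)}{\cong}
    \Hom_B(A_{n-1},Y \otimes_B A_{n-1}) \\
  & \stackrel{\rm (c)}{\cong} Y,
\end{align*}
where (a) is adjointness, (b) is the case $n = 1$, and (c) is the
induction hypothesis.  The composition is inverse to the map of the
lemma.
\end{proof}

\begin{Lemma}
\label{lem:noetherian}
Let $P$ be a finitely generated projective module and $Y$ a noetherian
module over a ring $B$.  Then $\Hom_B(P,Y)$ is a noetherian
$\End_B(P)$-module.
\end{Lemma}

\begin{proof}
To a submodule $X$ of $\Hom_B(P,Y)$, associate the submodule
$XP = \sum_{g \in X} g(P)$ of $Y$.  The image of any homomorphism
$h : P \rightarrow XP$ is contained in $g_1(P) + \cdots + g_r(P)$ for
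finitely many $g_l$ in $X$.  Since $P$ is projective,
$h = \sum g_l h_l$ with $h_l$ in $\End_B(P)$, so $h$ is in $X$.

Thus $X = \Hom_B(P,XP)$, and a strictly increasing chain of modules
$X$ would give a strictly increasing chain of submodules of $Y$.
\end{proof}

\begin{Lemma}
\label{lem:tail}
Suppose that $A$ is right-noetherian, and let $M$ be a finitely
generated $A$-module.  There is an integer $d_0$ such that
\[
  M_d \otimes_B A_n \longrightarrow M_{d+n}
\]
is bijective for $d \geqslant d_0$ and $n \geqslant 1$.

Consequently, $\Ext_A^j(A/xA,M)$ is bounded for each $j$.
\end{Lemma}

\begin{proof}
By remark \ref{rmk:tensor}, the map is bijective if $M$ is free on
generators of degrees $\leqslant d$.  In general, choose a finite free
presentation of $M$, and let $d_0$ bound the degrees of its generators
and relations.  The first claim follows because $- \otimes_B A_n$ is
right exact.

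Since $A_1$ is free on $x$ as a $B$-left-module, the case $n = 1$ says
that right multiplication by $x$ is a bijection
$M_d \rightarrow M_{d+1}$ for $d \geqslant d_0$.  It is also a
bijection for $d \ll 0$, where both spaces are zero.  Now $\sigma$ is
injective, so
\[
  0 \rightarrow A(-1) \stackrel{x \cdot}{\longrightarrow} A
    \longrightarrow A/xA \rightarrow 0
\]
is a free resolution.  Hence $\Ext_A^j(A/xA,M)$ is, up to a shift, the
kernel of $x$ on $M$ for $j = 0$ and the cokernel for $j = 1$, and it
is zero for $j \geqslant 2$.
\end{proof}

\begin{Theorem}
\label{thm:main}
In setup \ref{set:skew}, suppose that $\sigma$ has property {\rm (E)}
and that $A$ is right-noetherian.  Then $A$ satisfies $\chi^{\circ}$
and $\chi$.

If $\sigma$ is not surjective, then $\Ext_{A^{\opp}}^1(A_0,A)$ is
unbounded.
\end{Theorem}

\begin{proof}
Let $M$ be a finitely generated $A$-module, let $n \geqslant 1$, and
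write $E^j = \Ext_A^j(A/A_{\geqslant n},M)$.  By lemma \ref{lem:unit},
the $A$-module $A_{\geqslant n} \cong A_n \otimes_B A$ is projective.
So $E^j = 0$ for $j \geqslant 2$, and in each degree $d$ there is an
exact sequence of $B$-modules
\begin{equation}
\label{equ:four}
  0 \rightarrow E^0_d \longrightarrow M_d
    \longrightarrow \Hom_B(A_n,M_{d+n})
    \longrightarrow E^1_d \rightarrow 0.
\end{equation}

Lemmas \ref{lem:unit} and \ref{lem:tail} show that the middle map is
bijective for $d \geqslant d_0$, and its source and target vanish for
$d \ll 0$.  Hence $E^0$ and $E^1$ are bounded.  For $n = 1$, this is
$\chi^{\circ}$.

The ring $B = A/A_{\geqslant 1}$ is right-noetherian, and each
component of $M$ is finitely generated over $B$ because each component
of $A$ is.  By lemmas \ref{lem:unit} and \ref{lem:noetherian}, both
middle terms of \eqref{equ:four} are therefore noetherian $B$-modules,
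and so are $E^0_d$ and $E^1_d$.  Being bounded, $E^0$ and $E^1$ are
noetherian over $B$, hence over $A$.  This proves $\chi$.

On the left, $A_{\geqslant 1} = Ax$ is free on $x$, so
\[
  \Ext_{A^{\opp}}^1(A_0,A) \cong (A/xA)(1).
\]
Since $xA = \bigoplus_{n \geqslant 1} \sigma(B)x^n$, one has
\begin{equation}
\label{equ:N}
  (A/xA)_n = (B/\sigma(B))x^n \;\; \mbox{for} \;\; n \geqslant 1,
\end{equation}
and these components are non-zero if $\sigma$ is not surjective.
\end{proof}

\begin{Setup}
\label{set:triangular}
In setup \ref{set:skew}, write $N = A/xA$, and consider the graded
algebra
\[
  T = \begin{pmatrix} k & N \\ 0 & A \end{pmatrix}
\]
with $k$ in degree zero.  Let $f$ and $e$ be the idempotents in the
upper left and lower right corners, so
\[
  fT = kf \oplus N, \;\;\;\; eT = eTe = A, \;\;\;\; Tf = kf.
\]

Finally, let
\[
  \fa = \{\, b \in B \,|\, bB \subseteq \sigma(B) \,\}
\]
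be the largest right ideal of $B$ contained in $\sigma(B)$.
\end{Setup}

\begin{Theorem}
\label{thm:triangular}
In setup \ref{set:triangular}, suppose that $\sigma$ has property
{\rm (E)} and that $A$ is right-noetherian.  Then $T$ is
right-noetherian and satisfies $\chi^{\circ}$.

If $\dim_k \sigma(B)/\fa = \infty$, then for no $n \geqslant 1$ is
$\Ext_T^1(T/T_{\geqslant n},T)_{\geqslant 0}$ a finitely generated
$T$-module.  In particular, $\chi_1(T)$ fails.
\end{Theorem}

\begin{proof}
View $A$-modules as $T$-modules through $T/fT \cong A$.  Then $eT = A$
and $N$ are noetherian $T$-modules and $fT/N$ is one-dimensional, so
$T$ is right-noetherian.

Let $M$ be a finitely generated $T$-module.  Its submodule $Me$ is a
finitely generated $A$-module, and $Tf = kf$ implies
\begin{equation}
\label{equ:finite}
  \dim_k Mf < \infty.
\end{equation}
Since $A = eT$ is projective over $T$, a projective resolution of an
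$A$-module $X$ remains one over $T$, and
\begin{equation}
\label{equ:restriction}
  \Ext_T^j(X,M) \cong \Ext_A^j(X,Me).
\end{equation}

As a $T$-module,
\[
  T_0 \cong A_0 \oplus (fT/N_{\geqslant 1}).
\]
For the first summand, $\Ext_T^j(A_0,M)$ is bounded by
\eqref{equ:restriction} and theorem \ref{thm:main}.  For the second,
$fT$ is projective and $\Hom_T(fT,M) = Mf$ is bounded by
\eqref{equ:finite}.  So it is enough to see that
$\Ext_A^j(N_{\geqslant 1},Me)$ is bounded for each $j$.  But
$N/N_{\geqslant 1} \cong A_0$, so there is an exact sequence
\[
  \Ext_A^j(N,Me) \longrightarrow \Ext_A^j(N_{\geqslant 1},Me)
                 \longrightarrow \Ext_A^{j+1}(A_0,Me)
\]
whose outer terms are bounded by lemma \ref{lem:tail} and theorem
\ref{thm:main}.  This establishes $\chi^{\circ}$.

Now let $n \geqslant 1$ and $E = \Ext_T^1(T/T_{\geqslant n},T)$.  This
is the cokernel of $T \rightarrow \Hom_T(T_{\geqslant n},T)$.
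Multiplying by $f$ from the right and using
$fT_{\geqslant n} = N_{\geqslant n}$ gives an exact sequence
\begin{equation}
\label{equ:Ef}
  kf \longrightarrow \Hom_T(N_{\geqslant n},T)
     \longrightarrow Ef \rightarrow 0.
\end{equation}
The equation $\sigma(b)x = xb$ shows $\sigma(B)xA \subseteq xA$.  So
left multiplication by an element $b$ of $\sigma(B)$ induces a
$T$-linear map of degree zero
\[
  \lambda_b : N_{\geqslant n} \longrightarrow N \subseteq T.
\]
By \eqref{equ:N}, the map $\lambda_b$ is zero precisely when $b$ is in
$\fa$.  If $\sigma(B)/\fa$ is infinite dimensional, then
\eqref{equ:Ef} shows that $E_0f$ is infinite dimensional.  In view of
\eqref{equ:finite}, the module $E_{\geqslant 0}$ cannot be finitely
generated.
\end{proof}

\section{Property {\rm (E)}}
\label{sec:E}

Property (E) holds when $\sigma(B)$ contains a sufficiently large
right ideal of $B$.  The argument is the one used for idealizers in
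\cite{Robson}.

\begin{Proposition}
\label{pro:E}
In setup \ref{set:skew}, suppose that there is an element $y$ in $B$
with
\[
  yB \subseteq \sigma(B) \;\; \mbox{and} \;\; ByB = B.
\]
Then $\sigma$ has property {\rm (E)}.
\end{Proposition}

\begin{proof}
Write $1 = \sum_l b_la_l$ with $b_l$ in $B$ and $a_l$ in $yB$.  Left
multiplication by $a_l$ is a homomorphism
$B \rightarrow \sigma(B)$ of $\sigma(B)$-right-modules, and
\[
  b = \sum_l b_l(a_lb)
\]
for each $b$ in $B$.  By the dual basis lemma, $B$ is finitely
generated and projective over $\sigma(B)$.

If $h : B \rightarrow B$ is $\sigma(B)$-linear, then the same formula
gives
\[
  h(b) = \sum_l h(b_l)a_lb,
\]
so $h$ is left multiplication by $\sum_l h(b_l)a_l$.
\end{proof}

\section{Property {\rm (W)}}
\label{sec:W}

A skew polynomial ring with respect to a non-surjective endomorphism
is usually not two-sided noetherian.  This section describes a
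situation in which it is.

\begin{Setup}
\label{set:order}
Let $Q$ be a division algebra over $k$ with a $k$-automorphism
$\sigma$, and let $B$ be a two-sided noetherian subalgebra with
$\sigma(B) \subseteq B$.  For $n$ in $\BZ$, write $B_n = \sigma^n(B)$,
so that
\[
  \cdots \supseteq B_{-1} \supseteq B_0 = B \supseteq B_1
  \supseteq \cdots.
\]

Let $Z$ be a subalgebra of $B$ which is central in $Q$ and satisfies
$\sigma(Z) = Z$.  Assume that for each $q$ in $Q$ there is a non-zero
$t$ in $Z$ with $tq \in B$.
\end{Setup}

\begin{Remark}
\label{rmk:central}
Applying $\sigma^n$ shows that $B_n$ contains $Z$, and that the last
assumption also holds with $B_n$ in place of $B$.  Using it on
$q^{-1}$ shows that both $qB_n$ and $B_nq$ contain a non-zero element
of $Z$ when $q \neq 0$.
\end{Remark}

\begin{Definition}[Property (W)]
\label{dfn:W}
In setup \ref{set:order}, suppose that there is a non-zero $s$ in $Z$
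with $sB \subseteq \sigma(B)$ such that, for each non-zero $t$ in $Z$,
\[
  tZ + \sigma^n(s)Z = Z
\]
for all but finitely many $n$ in $\BZ$.

Then $\sigma$ is said to have property (W).
\end{Definition}

\begin{Proposition}
\label{pro:W}
In setup \ref{set:order}, suppose that $\sigma$ has property
{\rm (W)}.  Then $A = B[x;\sigma]$ is a two-sided noetherian domain.
\end{Proposition}

\begin{proof}
The ring $A$ is contained in the domain $Q[x;\sigma]$.  By passage to
leading terms, it is enough to show that non-zero graded one-sided
ideals are finitely generated.

Observe first that $\sigma^n(s)B_n \subseteq B_{n+1}$ for all $n$.
This has two consequences.  If $t$ is a non-zero element of $Z$, then
\begin{equation}
\label{equ:wandering}
  B_n = B_{n+1} + tB_n
  \;\; \mbox{for all but finitely many} \;\; n \in \BZ.
\end{equation}
And if $n \geqslant 0$, then the central element
$s_n = s\sigma(s) \cdots \sigma^{n-1}(s)$ satisfies
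$s_nB \subseteq B_n$, so $B$ is a noetherian $B_n$-right-module.

Let $I = \bigoplus_n I_nx^n$ be a non-zero graded right ideal.  Then
$I_n$ is a $B_n$-submodule of $B$ and $I_n \subseteq I_{n+1}$.  Choose
$p$ with $I_p \neq 0$.  By remark \ref{rmk:central}, the module $I_p$
contains a non-zero $t'$ from $Z$, and so
\[
  tB \subseteq t'B_p \subseteq I_p
\]
for $t = t's_p$.  By \eqref{equ:wandering}, there is an
$m \geqslant p$ such that $B_m \subseteq B_n + tB$ for all
$n \geqslant m$.  For these $n$,
\[
  I_nB_m \subseteq I_nB_n + tB \subseteq I_n.
\]
Hence $I_m \subseteq I_{m+1} \subseteq \cdots$ is a chain of
$B_m$-submodules of $B$, and it becomes stationary.  So
$I_{n+1}x^{n+1} = (I_nx^n)x$ for $n \gg 0$.  Each $I_n$ is finitely
generated over $B_n$, so each $I_nx^n$ is finitely generated over $B$.
It follows that $I$ is finitely generated.

Next, let $J = \bigoplus_n J_nx^n$ be a non-zero graded left ideal.
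Then $J_n$ is a left ideal of $B$ and $\sigma(J_n) \subseteq J_{n+1}$.
Thus $L_n = \sigma^{-n}(J_n)$ is a left ideal of $B_{-n}$ and
$L_n \subseteq L_{n+1}$.  By remark \ref{rmk:central}, some $L_p$
contains a non-zero $t$ from $Z$.  By \eqref{equ:wandering}, there is
an $m \geqslant p$ such that $B_{-n} = B_{-m} + tB_{-n}$ for all
$n \geqslant m$.  For these $n$ one has $tB_{-n} \subseteq L_n$,
whence
\[
  L_n = (L_n \cap B_{-m}) + tB_{-n}.
\]
The left ideals $L_n \cap B_{-m}$ of the noetherian ring $B_{-m}$ form
an increasing chain.  So for $n \gg 0$,
\[
  L_{n+1} = (L_n \cap B_{-m}) + B_{-n-1}t \subseteq B_{-n-1}L_n.
\]
Applying $\sigma^{n+1}$ gives $J_{n+1} = B\sigma(J_n)$, that is,
$J_{n+1}x^{n+1} = (Bx)(J_nx^n)$.  Each $J_n$ is a finitely generated
left ideal of $B$, so $J$ is finitely generated.
\end{proof}

\section{Separation theorems for the $\chi$ conditions}
\label{sec:examples}

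It remains to find an endomorphism with properties (E) and (W) for
which $\sigma(B)/\fa$ is infinite dimensional.

\begin{Setup}
\label{set:example}
Let $W$ be the $k$-algebra with generators $y_i$ and $z_i$ for $i$ in
$\BZ$, subject to
\[
  y_iz_i + z_iy_i = 1
\]
and to the condition that generators with different indices commute.
It is a directed union of iterated Ore extensions of $k$, formed with
respect to automorphisms, and hence a domain.  The elements
\[
  u_i = y_i^2, \;\;\;\; v_i = z_i^2
\]
are central and generate a polynomial ring $C$.  As a $C$-module, $W$
is free on the products $\prod_i w_i$, where $w_i$ is one of $1$,
$y_i$, $z_i$, $z_iy_i$ and almost all $w_i$ are $1$.

Let $F$ be the quotient field of $C$ and set $Q = F \otimes_C W$.
This is a domain which is a directed union of finite dimensional
$F$-algebras, so it is a division algebra.

Let $Z \subseteq F$ be obtained from $C$ by inverting each polynomial
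which is divisible by none of the $u_i$.  Inside $Q$, consider the
rings
\begin{align*}
  \Gamma_i & = Z \oplus Zy_i \oplus Zz_iy_i \oplus Zz_i, \\
  \Lambda_i = Z + y_i\Gamma_i
           & = Z \oplus Zy_i \oplus Zz_iy_i \oplus Zu_iz_i.
\end{align*}
The formula for $\Lambda_i$ follows from $y_iz_i = 1 - z_iy_i$ and
$y_iz_iy_i = y_i - u_iz_i$.

Set $R_i = \Lambda_i$ for $i \leqslant 0$ and $R_i = \Gamma_i$ for
$i \geqslant 1$, and let $B$ be the subalgebra of $Q$ generated by the
$R_i$.  In view of the basis of $W$,
\[
  B = \bigotimes_{i \in \BZ} R_i,
\]
the directed union of the finite tensor products over $Z$.

Finally, let $\sigma$ be the automorphism of $Q$ given by
$\sigma(y_i) = y_{i+1}$ and $\sigma(z_i) = z_{i+1}$.  Then
$\sigma(Z) = Z$, and $\sigma(B)$ is the subalgebra of $B$ obtained by
replacing the tensor factor $\Gamma_1$ with $\Lambda_1$.
\end{Setup}

\begin{Remark}
\label{rmk:Z}
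Each non-zero element of $Z$ is a unit times a monomial in the $u_i$.
For $i \neq j$, the element $u_i + u_j$ is a unit, so
$u_iZ + u_jZ = Z$.  Hence $K_i = Z/u_iZ$ is a field.  It is a
localization of $C/u_iC$, so it is the quotient field of that
polynomial ring.  In particular, $\dim_k K_i = \infty$.
\end{Remark}

\begin{Lemma}
\label{lem:B}
The data of setup \ref{set:example} give the situation of setup
\ref{set:order}.
\end{Lemma}

\begin{proof}
Since $F$ is the quotient field of $Z$ and $FB = Q$, the only point
to check is that $B$ is noetherian.

If $b$ is a non-zero element of $B$, then $tb^{-1}$ is in $B$ for some
non-zero $t$ in $Z$.  So each non-zero one-sided ideal of $B$ contains
an ideal $tB$ with $t \neq 0$.  By remark \ref{rmk:Z}, the bimodule
$B/tB$ has a finite filtration with quotients of the form $B/u_iB$.
It is therefore enough to show that $B/u_iB$ has finite length from
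either side.

For $j \neq i$, the element $u_j$ is invertible in $K_i$ and
$u_j\Gamma_j \subseteq \Lambda_j \subseteq \Gamma_j$, so
$K_i \otimes_Z R_j \cong K_i \otimes_Z \Gamma_j$.  Consequently
\[
  B/u_iB \cong (K_i \otimes_Z R_i) \otimes_{K_i} D_i,
  \;\;\;\;
  D_i = \bigotimes_{j \neq i} (K_i \otimes_Z \Gamma_j),
\]
where the last tensor product is over $K_i$.  Let $W'$ be the
subalgebra of $W$ generated by the $y_j$ and $z_j$ with $j \neq i$.
By the description of $K_i$ in remark \ref{rmk:Z}, the ring $D_i$ is a
central localization of the polynomial ring $W'[v_i]$, so it is a
domain.  It is also a directed union of finite dimensional
$K_i$-algebras, so it is a division ring.  As $B/u_iB$ has dimension
four over $D_i$ from either side, the lemma follows.
\end{proof}

\begin{Proposition}
\label{pro:example}
In setup \ref{set:example}, the endomorphism $\sigma$ of $B$ has
properties {\rm (E)} and {\rm (W)}.  It is not surjective, and the
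right ideal $\fa$ of setup \ref{set:triangular} satisfies
$\dim_k \sigma(B)/\fa = \infty$.
\end{Proposition}

\begin{proof}
The inclusion $y_1\Gamma_1 \subseteq \Lambda_1$ gives
$y_1B \subseteq \sigma(B)$.  Since $1 = y_1z_1 + z_1y_1$ is in
$By_1B$, proposition \ref{pro:E} gives property (E).

For property (W), take $s = u_1 = y_1^2$.  Then
$sB \subseteq \sigma(B)$ and $\sigma^n(s) = u_{n+1}$.  A non-zero $t$
in $Z$ is divisible by only finitely many of the $u_i$, and is
comaximal with all the others by remark \ref{rmk:Z}.

Finally, $\Gamma_1/\Lambda_1 \cong K_1$ as $Z$-modules, and the
remaining tensor factors of $B$ are free over $Z$.  So $B/\sigma(B)$
is a non-zero vector space over $K_1$.  Hence $\sigma$ is not
surjective, and $Z \cap \fa = u_1Z$.  Thus $\sigma(B)/\fa$ contains
$K_1$, which is infinite dimensional over $k$.
\end{proof}

\begin{Theorem}
\label{thm:asymmetry}
Let $k$ be a field.  There is a two-sided noetherian graded domain $A$
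over $k$, generated in degrees zero and one, which satisfies $\chi$ on
the right and does not satisfy $\chi_1^{\circ}$ on the left.
\end{Theorem}

\begin{proof}
Take $A = B[x;\sigma]$ with $B$ and $\sigma$ as in setup
\ref{set:example}.  By lemma \ref{lem:B} and propositions
\ref{pro:example} and \ref{pro:W}, this is a two-sided noetherian
domain.  Since $\sigma$ has property (E) and is not surjective,
theorem \ref{thm:main} gives the remaining statements.
\end{proof}

\begin{Remark}
The asymmetry is not caused by infinite cohomological dimension.  The
ideal $A_{\geqslant n} = Ax^n$ is projective from either side, so
local cohomology with respect to $A_{\geqslant 1}$ vanishes above
degree one on both sides.
\end{Remark}

\begin{Theorem}
\label{thm:separation}
Let $k$ be a field.  There is a right-noetherian graded $k$-algebra
$T$, generated in degrees zero and one, which satisfies
$\chi_i^{\circ}$ for every $i$ but for which $\chi_1(T)$ fails.

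In particular, for no $i \geqslant 1$ does $\chi_i^{\circ}$ imply
$\chi_i$.
\end{Theorem}

\begin{proof}
Let $A = B[x;\sigma]$ be the noetherian domain from the proof of
theorem \ref{thm:asymmetry}, and take
\[
  T = \begin{pmatrix} k & A/xA \\ 0 & A \end{pmatrix}.
\]
This is generated in degrees zero and one because $A$ is, and because
$A/xA$ is generated in degree zero.  Proposition \ref{pro:example}
verifies the remaining hypotheses of theorem \ref{thm:triangular},
which shows that $T$ is right-noetherian and satisfies
$\chi^{\circ}$, and that $\chi_1(T)$ fails.  As $\chi_i$ contains
$\chi_1$ for $i \geqslant 1$, the last statement follows.
\end{proof}

\begin{Remark}
The failure survives passage to the limit over $n$.  The maps
$\lambda_b$ in the proof of theorem \ref{thm:triangular} are
compatible with restriction, and their common kernel as a function of
$b$ is $\fa$ for every $n$.  Hence the ring of global sections of the
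structure sheaf on the non-commutative projective scheme of $T$,
\[
  H = \varinjlim_n \Hom_T(T_{\geqslant n},T)_0,
\]
has $\dim_k Hf = \infty$.  Since $T_0f = kf$, it is not a finitely
generated $T_0$-module.  So the finite generation statement in Serre's
finiteness theorem \cite[thm.\ 7.4]{AZ} becomes false if $\chi$ is
weakened to $\chi^{\circ}$.
\end{Remark}

\end{document}
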